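# The exact connectivity at infinity of the pants complex

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $S$ be a connected orientable surface of genus $g$ with $n$ punctures, with $\xi=3g-3+n\ge1$. Let $\mathcal P(S)$ be its pants complex, regarded as a metric graph. Let $\mathcal T$ be its Teichmüller space with the Weil–Petersson metric. Brock [Br] proved that these two spaces are quasi-isometric.

**Previous results.** Masur and Schleimer [MS] proved that $\mathcal P(S)$ has one end when $S$ is closed and $g\ge3$. More precisely, for large $R$, two points outside the ball $B_{KR}$ can be joined outside $B_R$. Later work studied the thickness and divergence of $\mathcal P(S)$ [BDM, BM, Su]. These results concern paths. I know of no earlier result on its higher connectivity at infinity, even simple connectivity.

Higher connectivity results exist for related spaces. Gabai [Ga] proved that the boundary of the curve complex is $(\xi-2)$-connected. Cao and Prakash [CP] proved that spheres in the curve complex are almost simply connected for $\xi\ge10$. Mihalik [Mi] completed the determination of the connectivity at infinity of mapping class groups. That result does not transfer to $\mathcal P(S)$, where infinite subgroups have bounded orbits. Indeed, the two answers differ when $g\ge2$ and $n\ge1$.

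**New results.** Let $\operatorname{Rips}_r(X)$ be the complex whose simplices are the finite subsets of $X$ of diameter at most $r$. Let $B_R$ be the closed ball about a basepoint. An unbounded metric space $X$ is *$k$-connected at infinity* if for every $r$ there is $r'\geq r$ with the following property. For every $R$ there is $R'\geq R$ such that every map
$$S^i\longrightarrow \operatorname{Rips}_r(X\smallsetminus B_{R'}),\qquad 0\le i\le k,$$
is null-homotopic in $\operatorname{Rips}_{r'}(X\smallsetminus B_R)$. This is a quasi-isometry invariant. The theorem of [MS] is the case $k=0$. Put
$$\kappa=\begin{cases}n-3&g=0,\\ n&g=1,\\ 4g-5+n&g\ge2.\end{cases}$$

**Theorem A.** *The spaces $\mathcal P(S)$ and $\mathcal T$ are $(\kappa-2)$-connected at infinity, and are not $(\kappa-1)$-connected at infinity. In particular, for a closed surface of genus $g\ge2$ the connectivity at infinity is exactly $4g-7$.*

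The linear estimate of [MS] also extends, and in $\mathcal T$ no loss of radius is needed.

**Theorem B.** *Let $k_0=\xi-2$ if $g\le2$, and $k_0=\xi-1$ if $g\ge3$.*

1. *The complement of every closed ball in $\mathcal T$ is $k_0$-connected. So is every metric sphere of positive radius.*
2. *For $X=\mathcal P(S)$ and $k=k_0$, one can take $R'=KR+C$, with $K=K(S)$ and $C=C(S,r)$.*

For closed surfaces of genus $g\ge3$ we have $k_0=3g-4$. I do not claim a linear estimate above degree $k_0$.

The main ingredient concerns the Steinberg module $\operatorname{St}(S)$, the reduced homology of the curve complex. For a multicurve $Q$, let $A_Q$ be the group generated by the Dehn twists about its components.

**Theorem C.** *If $n=0$ or $g\le1$, then $\operatorname{St}(S)$ is a flat $\mathbb ZA_Q$-module. Otherwise its flat dimension is at most $1$.*

Section 3 proves Theorem C. Section 4 uses Morse theory to control the low-dimensional homotopy groups. Section 5 converts Theorem C into information about homology at infinity, and Section 6 combines the two.

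## 2. Background

Curves are essential, simple and nonperipheral. Multicurves may be empty. Two curves *cross* if their geometric intersection number is positive. A multicurve is *nonseparating* if its complement is connected. Boundary components of a cut surface are treated as punctures. We write $\overline Y$ for the closed surface obtained by filling all punctures of $Y$.

### The curve complex

Let $Y$ be connected, with $\chi(Y)<0$. Let $C(Y)$ be the augmented chain complex of its curve complex, **graded by the number of curves**. The following facts are due to Harer [Ha]. For (H2), see also [KLS] and the introduction of [BBP].

**(H1)** The homology of $C(Y)$ is a nonzero free abelian group $\operatorname{St}(Y)$, concentrated in one degree. This degree is $|\chi(Y)|-1$ in genus zero, $|\chi(Y)|+1$ if $Y$ is closed, and $|\chi(Y)|$ otherwise.

**(H2)** Let $Y^+$ be obtained by filling a puncture $q$, and suppose $\chi(Y^+)<0$. The subcomplex of curves that remain essential and nonperipheral in $Y^+$ maps to the curve complex of $Y^+$ by a homotopy equivalence.

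If $q$ is the only puncture, (H2) gives $\operatorname{St}(Y)=\operatorname{St}(Y^+)$. Otherwise, let $\mathcal A$ be the set of isotopy classes of simple arcs from $q$ to other punctures. Each $t\in\mathcal A$ determines a curve $\partial t$ cutting off a pair of pants around $t$. Let $Y_t\cong Y^+$ be the other side. The curves $\partial t$ cross pairwise, so (H1) and (H2) give an equivariant exact sequence
$$0\to\operatorname{St}(Y)\to\bigoplus_{t\in\mathcal A}\operatorname{St}(Y_t)\to\operatorname{St}(Y^+)\to0.\tag{1}$$
The last map is an isomorphism on each summand. The first is given by the *residue maps*, which send a multicurve $\rho$ to $\pm(\rho\smallsetminus\partial t)$ if $\partial t\in\rho$, and to $0$ otherwise. In particular,
$$\operatorname{St}(Y)\cong\operatorname{St}(Y^+)\otimes\widetilde{\mathbb Z}[\mathcal A],\tag{2}$$
where $\widetilde{\mathbb Z}[\mathcal A]$ is the kernel of the augmentation $\mathbb Z[\mathcal A]\to\mathbb Z$.

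Let $\Gamma$ be the kernel of the action of the pure mapping class group of $S$ on $H_1(S;\mathbb Z/3)$. It is torsion-free and has finite index.

**(H3)** The group $\Gamma$ has a finite classifying space, and
$$H^i(\Gamma;N)\cong H_{\nu-i}(\Gamma;\operatorname{St}(S)\otimes N)$$
for every $\Gamma$-module $N$. Here $\nu=\kappa+1$ if $g\ge2$ and $n\ge1$, and $\nu=\kappa$ otherwise.

### Weil–Petersson geometry

**(W1)** The space $\mathcal T$ is an unbounded, negatively curved, geodesically convex manifold of dimension $2\xi$. Each exponential map is a diffeomorphism from its domain onto $\mathcal T$. The length functions $\ell_\alpha$ are convex [W1]. By comparison, $d(o,\cdot)^2$ is smooth with Hessian at least $2$, for each $o\in\mathcal T$.

**(W2)** The completion $\overline{\mathcal T}$ is the augmented Teichmüller space. It is CAT(0), and $\overline{\mathcal T}/\Gamma$ is compact; see [W2]. The $\Gamma$-orbits are discrete. Indeed, near a noded surface only the pinched curves can be arbitrarily short, and the stabilizer of a stratum acts on it through a properly discontinuous quotient.

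By Ivanov's purity theorem [Iv], an element of $\Gamma$ preserving a multicurve preserves each of its curves and complementary components. On each component it is trivial or of infinite order. Hence the stabilizer $\Gamma_y$ of $y\in\overline{\mathcal T}$ lies in $A_Q$, where $Q$ is the multicurve pinched at $y$.

**(W3)** For small $\varepsilon$, the thick part $\mathcal T_\varepsilon=\{\ell_\alpha\ge\varepsilon\text{ for all }\alpha\}$ is a $\Gamma$-cocompact manifold with corners. Its inclusion in $\mathcal T$ is an equivariant homotopy equivalence, through homotopies that move points a bounded distance.

This comes from the flow of Ji and Wolpert [JW]. For short curves, the gradients of the functions $\ell_\alpha^{1/2}$ are nearly orthogonal and have nearly constant positive norm [W3]. Sum them, with cutoffs equal to $1$ for $\ell_\alpha\le\varepsilon$ and to $0$ for $\ell_\alpha\ge2\varepsilon$. The resulting forward flow has bounded speed, preserves $\mathcal T_\varepsilon$, and carries $\mathcal T$ into $\mathcal T_\varepsilon$ in bounded time.

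## 3. Proof of Theorem C

### 3.1. Punctured surfaces

Let $Q$ be a multicurve in $Y$. The *cells* of $(Y,Q)$ are the components obtained by cutting $\overline Y$ along those curves of $Q$ that remain essential in $\overline Y$. Call $(Y,Q)$ *enclosed* if $Y$ has genus at least $2$ and every puncture lies in a cell that is an annulus.

**Lemma 1.** *Let $Y$ be a punctured surface of genus $h$. If $h\ge2$, assume Theorem C for $\overline Y$. Then $\operatorname{St}(Y)$ has flat dimension at most $1$ over $\mathbb ZA_Q$, and it is flat unless $(Y,Q)$ is enclosed.*

*Proof.* Fill one puncture, assuming $\chi(Y^+)<0$. The kernel $K$ of the induced homomorphism on $A=A_Q$ is an abelian subgroup of the point-pushing group $\pi_1(Y^+)$. It is therefore trivial or infinite cyclic. The quotient $A/K$ is the twist group of the image multicurve.

Suppose $Y$ has at least two punctures. The set $\mathcal A$ is equivariantly identified with the set of parabolic fixed points of $\pi_1(Y^+)$. So $K$ acts freely on $\mathcal A$ away from at most one fixed point, and $\widetilde{\mathbb Z}[\mathcal A]$ is a free $\mathbb ZK$-module. For any $A$-module $V$, formula (2) and the Hochschild–Serre spectral sequence give
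$$H_j(A;\operatorname{St}(Y)\otimes V)=H_j\bigl(A/K;\operatorname{St}(Y^+)\otimes(\widetilde{\mathbb Z}[\mathcal A]\otimes V)_K\bigr).$$
Thus the flat dimension for $Y$ is at most that for $Y^+$.

If $h\le1$, we reduce to the thrice-punctured sphere or the once-punctured torus. The first has no twists. In the second, a twist acts freely on the curves away from one fixed curve, so the Steinberg module is free over the twist group.

If $h\ge2$, choose any puncture $p$ and fill all the others. On filling $p$, the same spectral sequence bounds the flat dimension by $1$, and by $0$ if this last kernel is trivial. That kernel is nontrivial only if two curves of $Q$ cobound an essential annulus in $\overline Y$ containing $p$. So failure of flatness forces every puncture to lie in an annular cell. ∎

### 3.2. A double complex

Fix a module $V$ over $A=A_Q$. For a subgroup $B\le A$ and a bounded complex $X$ of $B$-modules, write
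$$\mathbb H_j(B;X)=\operatorname{Tor}^{\mathbb ZB}_j(X,V)$$
for hyper-Tor. We omit $B$ when $B=A$. These groups have long exact sequences, vanish on acyclic complexes, and satisfy Shapiro's lemma.

Let $O$ be a set of multicurves in $Y$ that is *convex*: if $\tau\subset\tau'\subset\tau''$ and $\tau,\tau''\in O$, then $\tau'\in O$. Define a complex $D_Y(O)$ as follows. Its generators are pairs of multicurves $(\tau,\rho)$, with $\tau\in O$ and $\tau\subset\rho$, in degree $|\rho|-|\tau|$. Its differential is
$$d(\tau,\rho)=\sum_{\gamma\in\rho\smallsetminus\tau}\pm(\tau\cup\gamma,\rho)+\sum_{\gamma\in\rho\smallsetminus\tau}\pm(\tau,\rho\smallsetminus\gamma).$$
Terms with $\tau\cup\gamma\notin O$ are omitted. The signs are those of the tensor product of simplicial cochains, in $\tau$, with simplicial chains, in $\rho$.

If $O'\subset O$ is closed under passing to subsets within $O$, there is an exact sequence
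$$0\to D_Y(O\smallsetminus O')\to D_Y(O)\to D_Y(O')\to0.\tag{3}$$
We call the last map *restriction*. Note that $D_Y(\{\varnothing\})=C(Y)$.

**Lemma 2.** *Let $a\in Q$. Let $\mathcal E$ be an $A$-invariant set of curves such that every multicurve contained in $\mathcal E$ spans a subspace of dimension at most $1$ in $H_1(\overline Y;\mathbb Q)$. Let $\mathcal K$ consist of the nonseparating multicurves, including $\varnothing$, all of whose curves cross $a$ and lie outside $\mathcal E$. Then*
$$\mathbb H_j(D_Y(\mathcal K))=0\qquad\text{for }j>|\chi(Y)|.$$

*Proof.* For a generator $(\tau,\rho)$, let $\pi$ be the set of curves of $\rho$ that cross $a$. Filter by $|\pi|$. In the associated graded complex, the summand belonging to $\pi$ is, up to a shift, the tensor product of

- the augmented cochain complex of $\{\tau\in\mathcal K:\tau\subset\pi\}$, and
- the augmented chain complex of multicurves crossing neither $\pi$ nor $a$.

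Suppose some curve crosses neither $\pi$ nor $a$. Then the second complex comes from a cone, so it is acyclic. The apex is $a$ if $\pi=\varnothing$. Otherwise it is an essential boundary component of the subsurface filled by $\pi\cup a$.

In the remaining case the second factor is $\mathbb Z$. Also $\pi$ crosses every curve of $Q$, so its stabilizer in $A$ is trivial.

A multicurve is nonseparating exactly when its classes in $H_1(\overline Y;\mathbb Q)$ are independent. So the first factor comes from the independence complex of a matroid on $\pi\smallsetminus\mathcal E$, of some rank $r$. Such a complex is a wedge of $(r-1)$-spheres [Bj]. Its reduced cohomology, with any coefficients, is therefore concentrated at $|\tau|=r$.

If $Y\smallsetminus\pi$ has $k$ components, then $\pi$ has homological rank $|\pi|-k+1$. Hence $r\ge|\pi|-k$. The orbit of $\pi$ thus contributes only in degree $|\pi|-r\le k\le|\chi(Y)|$. ∎

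### 3.3. Critical multicurves

By Lemma 1, it remains to treat closed $S$ of genus $g\ge2$, assuming Theorem C in smaller genus. Flatness passes to subgroups, so we may take $Q$ to be a pants decomposition. Write $D=D_S$ and $s=|\chi(S)|+1$. By (H1), we must prove that $\mathbb H_j(C(S))=0$ for $j>s$.

Let $\mathcal N$ be the set of nonempty nonseparating multicurves having no component in $Q$. Take any $a\in Q$ and apply Lemma 2 with $\mathcal E=\varnothing$. For $j>s$, the connecting map
$$\mathbb H_j(C(S))\to\mathbb H_{j-1}\bigl(D(\mathcal K\smallsetminus\{\varnothing\})\bigr)$$
is injective. By naturality, it factors through $\mathbb H_{j-1}(D(\mathcal N))$. It therefore suffices to prove
$$\mathbb H_j(D(\mathcal N))=0\qquad(j\ge s).\tag{4}$$

For a multicurve $\tau$, let $Q_\tau$ consist of the curves of $Q$ not crossing $\tau$. The stabilizer of $\tau$ in $A$ is the twist group of $Q_\tau$, which we denote by $A(\tau)$. For $\tau\in\mathcal N$, let $S_\tau$ be the cut surface. The orbit $A\tau$ satisfies
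$$\mathbb H_j(D(A\tau))=\mathbb H_j(A(\tau);C(S_\tau)).$$
By (H1) and Lemma 1, this vanishes for $j>s$. It also vanishes for $j=s$ unless $(S_\tau,Q_\tau)$ is enclosed. Filtering by $|\tau|$ gives
$$\mathbb H_j(D(O))=0\quad\text{for }j>s\text{ and every invariant convex }O\subset\mathcal N.\tag{5}$$

Only the case $j=s$ of (4) remains. Suppose that $0\ne c\in\mathbb H_s(D(\mathcal N))$.

Let $\langle\tau\rangle$ be the set of nonempty subsets of $A$-translates of $\tau$. Let $L$ consist of those $\tau\in\mathcal N$ for which $c$ restricts to zero on $\langle\tau\rangle$. This set is invariant and closed under passing to nonempty subsets.

The restriction of $c$ to $L$ is zero. Otherwise, take the least $k$ for which its restriction to $\{\tau\in L:|\tau|\le k\}$ is nonzero. By (3), this restriction comes from a class with a nonzero component on some orbit $A\tau\subset L$ with $|\tau|=k$. By (3) and (5), the map
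$$\mathbb H_s(D(A\tau))\to\mathbb H_s(D(\langle\tau\rangle))$$
is injective. So $c$ is nonzero on $\langle\tau\rangle$, contrary to $\tau\in L$.

Consequently $c$ lifts to a class $\tilde c\in\mathbb H_s(D(\mathcal N\smallsetminus L))$, and $\mathcal N\smallsetminus L$ is nonempty. Call its minimal elements *critical*. For critical $\tau$, we have $\langle\tau\rangle\smallsetminus L=A\tau$. Hence $\tilde c$ restricts to a nonzero class
$$b_\tau\in\mathbb H_s(A(\tau);C(S_\tau)).$$
In particular, $(S_\tau,Q_\tau)$ is enclosed for every critical $\tau$.

### 3.4. An extremal choice

Realize all curves as geodesics in a hyperbolic metric on $S$. A *$Q$-arc* of a cut subsurface $Z$ is an arc component of $Q\cap Z$. Two such arcs are *parallel* if they are equal, or are opposite sides of a rectangle in $Z$ whose other sides lie on $\partial Z$. The *weight* of a $Q$-arc $w$ is the number of curves of $Q$ containing a $Q$-arc parallel to $w$.

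Geodesics form no bigons. So after cutting along a further geodesic, the resulting subarcs of $w$ have weight at least that of $w$.

Choose a critical $\tau$ and a $Q$-arc $w$ of $Y=S_\tau$ so as to maximize

1. first, the weight $m$ of $w$;
2. then, the number of punctures in the cell of $(Y,Q_\tau)$ containing $w$.

Such arcs exist because $Q$ is a pants decomposition. Both quantities are bounded.

**Lemma 3.** *There is a multicurve $\mu$ in $Y$, with no component in $Q$, whose complement consists of $|\mu|$ pairs of pants and a surface $Z$ with $\overline Z=\overline Y$. With $\sigma=\tau\cup\mu$, it has the following properties.*

*(a) The iterated residue $b'\in\mathbb H_{|\chi(Z)|+1}(A(\sigma);C(Z))$ of $b_\tau$ along $\mu$ is nonzero.*

*(b) There is a pair of pants $P\subset Z$ bounded by two curves $a,a'\in Q_\sigma$ and a boundary component $\gamma$ of $Z$. It contains a subarc of $w$, and at least $m$ curves of $Q$ cross $\gamma$.*

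*(c) Capping $\gamma$ turns $P$ into an essential annulus $\Pi\subset\overline Y$.*

*Proof.* Start with $\mu=\varnothing$. We maintain (a), together with a subarc $w'$ of $w$ that is a $Q$-arc of $Z$ of weight at least $m$.

Suppose some arc $v$ joins two distinct punctures of $Z$ and misses $Q_\sigma$. It is fixed by $A(\sigma)$. Applying (1) at an endpoint of $v$, we see that the residues give an $A(\sigma)$-isomorphism
$$\operatorname{St}(Z)\cong\bigoplus_{t\ne v}\operatorname{St}(Z_t).$$
So the current class has nonzero residue along the orbit of some $t\ne v$. The curve $\partial t$ crosses $v$, and hence is not in $Q$. Add it to $\mu$ and replace $Z$ by $Z_t$.

We must ensure that $w'$ does not lie entirely in the discarded pants. If $w'$ lies in the pants around an arc $t_0$, there are two possibilities. Either $w'$ is isotopic to $t_0$, or $w'$ is a loop cutting off a single puncture and $t_0$ is the arc inside that loop. In both cases $t_0$ is determined by $w'$ and misses $Q_\sigma$. Whenever such a $t_0$ exists, choose $v=t_0$. Then a subarc of $w'$ survives.

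Each step decreases the number of punctures, so eventually there is no arc $v$. Each component of $Z\smallsetminus Q_\sigma$ then has at most one puncture. Every curve of $Q_\sigma$ is essential in $\overline Z$, since an innermost inessential one would surround at least two punctures.

By (a) and Lemma 1, $(Z,Q_\sigma)$ is enclosed. So the component containing $w'$ is a pair of pants $P$ as described. The arcs parallel to $w'$ end on $\gamma$, which gives the last assertion of (b). ∎

Since $(Y,Q_\tau)$ is enclosed, each of its cells is an annulus or a pair of pants of $S\smallsetminus Q$. Thus $Q_\tau$ determines a pants decomposition of $\overline Y$, after inessential curves are discarded and parallel curves are identified.

Let $\mathcal E$ be the set of curves $\beta$ in $Z$ such that, **in $\overline Y$**,
$$i(\beta,a)=1,\qquad i(\beta,y)=0\ \text{ for every }y\in Q_\tau\text{ not isotopic to }a.$$
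This set is $A(\sigma)$-invariant. In $\overline Y$, its members lie in the complexity-one subsurface around $a$ determined by the pants decomposition. If $\mathcal E$ is nonempty, that subsurface is a one-holed torus, because $i(\beta,a)=1$. So disjoint members of $\mathcal E$ are isotopic in $\overline Y$.

Lemma 2 therefore applies to $(Z,Q_\sigma,a,\mathcal E)$. From now on, $\mathcal K$ denotes the resulting set of multicurves in $Z$. Note that $\tau\cup\tau'\in\mathcal N$ for all $\tau'\in\mathcal K$.

**Lemma 4.** *For every $\tau'\in\mathcal K$, the only critical subset of $\tau\cup\tau'$ is $\tau$.*

*Proof.* Suppose $\theta$ is another. By minimality of $\tau$, it contains a curve of $\tau'$. So $\theta$ crosses $a$. It does not cross $\gamma$.

**Case 1: $\theta$ meets one of $a,a'$ at least twice.** By symmetry, suppose it is $a$. Each of $m$ curves of $Q$ crossing $\gamma$ contains an arc in $P$ with both endpoints on $\gamma$. These $m$ disjoint arcs separate $a$ from $a'$. Let $x$ be the one farthest from $a$.

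Every arc of $\theta\cap P$ leaving $a$ reaches $x$. The initial segments of these arcs cut the annulus on the $a$-side of $x$ into at least two discs. Only one of these discs meets $\gamma$.

Any other disc is a rectangle with two sides on $\theta$, one on $a$, and one on $x$. Since there are no bigons, its interior misses $\theta$, and the remaining $m-1$ chosen arcs run across it. Thus $S_\theta$ has a $Q$-arc of weight at least $m+1$. This contradicts the choice of $m$.

Outside Case 1, $\theta\cap P$ is a single arc from $a$ to $a'$. Therefore
$$\theta=\eta\cup\{\beta\},\qquad\eta\subset\tau,\quad\beta\in\tau',$$
and $\beta$ meets each of $a,a'$ exactly once.

**Case 2: every puncture of $Y$ in $\Pi$ comes from a curve of $\eta$.** Cutting $\Pi$ along $\beta$ gives a disc $\Delta\subset\overline{S_\theta}$. Its boundary consists of two $Q$-arcs and two arcs on the sides of $\beta$. A curve of $Q_\theta$ meeting $\Delta$ must lie inside it, and is then inessential in $\overline{S_\theta}$.

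So $\Delta$ lies in one cell of $(S_\theta,Q_\theta)$. This cell contains all punctures of $Y$ in $\Pi$, as well as the two punctures coming from $\beta$. It also contains a subarc of $w$ that is a $Q$-arc of weight at least $m$. The original cell of $w$ is contained in $\Pi$. This contradicts the second maximality condition.

**Case 3: some puncture of $Y$ in $\Pi$ comes from $\delta=\tau\smallsetminus\eta$.** We show that $\beta\in\mathcal E$, contrary to $\tau'\in\mathcal K$. Work in the closed surface $S'=\overline{S_\eta}$. The multicurve $\delta$ is nonseparating there, and cutting along it and capping gives $\overline Y$.

First consider an annulus in $S'$ bounded by one of $a,a'$ and another curve of $Q_\tau$. It contains no curve of $\delta$. Indeed, such a curve would be parallel to its core, so $a$ or $a'$ would bound a disc in $\overline Y$. The annulus therefore survives in $\overline Y$, and contains no puncture coming from $\delta$.

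It follows that $a$ and $a'$ are not isotopic in $S'$. For otherwise the surviving annulus would be $\Pi$, since $\overline Y$ has genus at least $2$. This contradicts the hypothesis of Case 3.

The two punctures of $S_\theta$ coming from $\beta$ are joined by the arcs $a\smallsetminus\beta$ and $a'\smallsetminus\beta$. These punctures and arcs lie in one cell. That cell is an annulus, because $\theta$ is critical. Regluing along $\beta$ gives a two-holed torus $\Sigma\subset S'$, bounded by curves of $Q$ and containing $\beta,a,a'$. The curves $a,a'$ are disjoint, non-isotopic and nonseparating in $\Sigma$. Hence they form a pants decomposition of $\Sigma$.

Any other curve $y\in Q_\tau$ meeting $\beta$ lies in $\Sigma\smallsetminus(a\cup a')$. There are two possibilities.

- It cobounds an annulus with $a$ or $a'$. Then it is isotopic to $a$ in $\overline Y$, by the observation above.
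- It is null-homotopic or boundary-parallel in $\Sigma$. Then it can be made disjoint from $\beta$ by removing bigons in $S'$. These bigons miss $\delta$, whose curves are essential and disjoint from $y\cup\beta$. So $i(y,\beta)=0$ in $\overline Y$ too.

Thus $\beta\in\mathcal E$, which is the required contradiction. ∎

### 3.5. Conclusion

By Lemma 4, the set $O=\{\tau\cup\tau':\tau'\in\mathcal K\}$ is closed under passing to subsets within $\mathcal N\smallsetminus L$. Restrict to $O$ and then take the residue along $\mu$:
$$(\tau\cup\tau',\rho)\longmapsto\begin{cases}\pm(\tau',\rho\smallsetminus\sigma)&\text{if }\mu\subset\rho,\\0&\text{otherwise.}\end{cases}$$
This is an $A(\sigma)$-equivariant chain map $D(\mathcal N\smallsetminus L)\to D_Z(\mathcal K)$, lowering degree by $|\mu|$. A multicurve contains only finitely many translates of $\sigma$. So the translates of this map assemble to an $A$-equivariant chain map
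$$D(\mathcal N\smallsetminus L)\longrightarrow\operatorname{Ind}_{A(\sigma)}^A D_Z(\mathcal K).$$

The image of $\tilde c$ lies in $\mathbb H_{|\chi(Z)|+1}(A(\sigma);D_Z(\mathcal K))$, which is zero by Lemma 2. But its restriction to $D_Z(\{\varnothing\})=C(Z)$ is $b'$, which is nonzero by Lemma 3. This contradiction proves (4), and hence Theorem C. ∎

## 4. Morse theory on Weil–Petersson balls

Fix $o\in\mathcal T$ and put $E_R=\{x\in\mathcal T:d(o,x)>R\}$. The next argument is an index estimate in the spirit of the Andreotti–Frankel proof of the Lefschetz theorem.

**Proposition 5.** *For $0\le R\le R'$, the pairs $(E_R,E_{R'})$ and $(\mathcal T,E_{R'})$ are $(\xi-1)$-connected. In particular, every $E_R$ is $(\xi-2)$-connected.*

*Proof.* Put $f=d(o,\cdot)^2$. Let $b_0=R^2$ for the first pair, and $b_0=-1$ for the second. Consider a map
$$u:(D^k,\partial D^k)\to(\{f>b_0\},E_{R'}),\qquad k\le\xi-1.$$
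After a radial homotopy, its image lies in $\{b_0<f\le b\}$ and its boundary lies in $\{f=b\}$, for some $b>R'^2$.

Choose $\varepsilon$ so small that curves of length at most $2\varepsilon$ are disjoint, and no such curves occur on the image of $u$. Let $W$ be the open set on which all curves have length greater than $\varepsilon$.

There is a smooth function $h\ge0$ that is proper on $\mathcal T_\varepsilon$ and has bounded Hessian on $W$. To construct it, choose a smooth compactly supported $\vartheta\ge0$ whose $\Gamma$-translates sum to $1$ on $\mathcal T_\varepsilon$. Put
$$h(x)=\sum_{\gamma\in\Gamma}|\gamma|\,\vartheta(\gamma^{-1}x),$$
where $|\gamma|$ is word length. Near any point, boundedly many terms occur, and their word lengths differ by a bounded amount. Subtracting one of these word lengths from all the coefficients proves the Hessian bound.

Choose a smooth nonincreasing function $\psi:(\varepsilon,\infty)\to[0,\infty)$ that tends to infinity at $\varepsilon$ and vanishes on $[2\varepsilon,\infty)$. On the manifold with boundary $N=W\cap\{f\le b\}$, define
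$$\varphi=\sum_\alpha\psi(\ell_\alpha)+\eta h-f,\qquad\eta>0.$$
This function is proper and bounded below.

At $x\in N$, let $F_x$ be the common kernel of the $d\ell_\alpha$ with $\ell_\alpha(x)\le2\varepsilon$. There are at most $\xi$ such curves, so $\dim F_x\ge\xi$. On $F_x$ we have
$$\operatorname{Hess}\psi(\ell_\alpha)=\psi'(\ell_\alpha)\operatorname{Hess}\ell_\alpha\le0.$$
Thus, for small $\eta$, we have $\operatorname{Hess}\varphi\le-1$ on every $F_x$. Decreasing $\eta$ further, we may choose $t<-b_0$ such that $\varphi<t$ on the image of $u$. Since $\varphi\ge-f$, the compact set $N_t=\{\varphi\le t\}$ lies in $\{f>b_0\}$.

Perturb $\varphi$ slightly in $C^2$ near $N_t$. We may assume there that $\varphi$ and $\varphi|_{\partial N}$ are Morse, that $d\varphi$ does not vanish on $\partial N$, and that $t$ is a regular value of both. The two inclusions above and the negative definiteness on $F_x$ persist.

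By Morse theory with boundary (see [La]), $N_t\cup\partial N$ is obtained from $\partial N$, up to homotopy, by attaching

- a $j$-cell for each interior critical point of index $j$;
- a $(j+1)$-cell for each index-$j$ critical point of $\varphi|_{\partial N}$ at which $\nabla\varphi$ points outward.

Interior critical points have index at least $\xi$. At a boundary point of the second kind, $d\varphi=\lambda\,df$ with $\lambda>0$. The Hessian of $\varphi|_{\partial N}$ is then the restriction of $\operatorname{Hess}\varphi-\lambda\operatorname{Hess}f$. It is negative definite on $F_x\cap T_x\partial N$, so its index is at least $\xi-1$.

All attached cells therefore have dimension at least $\xi$. Hence $u$ is homotopic, relative to its boundary and inside $\{f>b_0\}$, to a map into $\partial N\subset E_{R'}$. The last assertion follows because $\mathcal T$ is contractible. ∎

## 5. Cohomology with bounded supports

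An *ideal* will mean a nonempty family of subsets of $\Gamma$ closed under subsets, finite unions and left translation. Let $\mathcal B$ be the ideal of sets $X$ for which $Xo$ is bounded in $\mathcal T$.

Fix an abelian group $\Lambda$. For an ideal $\mathcal I$, let $M_{\mathcal I}$ be the $\Gamma$-module of functions $\Gamma\to\Lambda$ whose support belongs to $\mathcal I$. Then
$$H^i(\Gamma;M_{\mathcal B})\cong\varinjlim_R H^i(\mathcal T,E_R;\Lambda).\tag{6}$$

To see this, triangulate $\mathcal T_\varepsilon$ equivariantly. The action is free and has finitely many orbits of simplices. A cochain $u$ corresponds to the equivariant cochain $F$ given by $F(\sigma)(\gamma)=u(\gamma^{-1}\sigma)$. Under this correspondence, $u$ has bounded support exactly when $F$ takes values in $M_{\mathcal B}$. By (W3), the inclusion $\mathcal T_\varepsilon\subset\mathcal T$ induces an isomorphism on cohomology with bounded supports. This proves (6).

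**Lemma 6.** *For every ideal $\mathcal J\subsetneq\mathcal B$, there is an ideal $\mathcal J\subsetneq\mathcal J'\subset\mathcal B$ such that $M_{\mathcal J'}/M_{\mathcal J}$ is induced from the stabilizer of a point of $\overline{\mathcal T}$.*

*Proof.* For $y\in\overline{\mathcal T}$, put $X(y,r)=\{\gamma\in\Gamma:d(\gamma o,y)\le r\}$. Let
$$r_0=\inf\{r:X(y,r)\notin\mathcal J\text{ for some }y\}.$$
By invariance of $\mathcal J$ and compactness of $\overline{\mathcal T}/\Gamma$, there is a point $y$ with $X(y,r)\notin\mathcal J$ for all $r>r_0$.

Choose $\delta>0$ such that $d(y,\gamma y)\ge\delta$ for all $\gamma\notin\Gamma_y$. Then choose $r>r_0$ with $r^2-\delta^2/4<r_0^2$. The set $X=X(y,r)$ is $\Gamma_y$-invariant.

Let $\gamma\notin\Gamma_y$, and let $z$ be the midpoint of $[y,\gamma y]$. For $x\in X\cap\gamma X$, the CAT(0) inequality gives
$$d(xo,z)^2\le r^2-\delta^2/4<r_0^2.$$
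So $X\cap\gamma X\in\mathcal J$.

Let $\mathcal J'$ be generated by $\mathcal J$ and $X$. Modulo $M_{\mathcal J}$, the modules of functions supported on the sets $\gamma X$, for $\gamma\in\Gamma/\Gamma_y$, form a direct sum. This sum is $M_{\mathcal J'}/M_{\mathcal J}$, which is therefore induced from $\Gamma_y$. ∎

**Proposition 7.** *For every $\Lambda$, the groups in (6) vanish for $i<\kappa$. For $\Lambda=\mathbb Z$, they are nonzero for $i=\kappa$.*

*Proof.* For any $\Gamma_y$-module $V$, (H3) and Shapiro's lemma give
$$H^i(\Gamma;\operatorname{Ind}_{\Gamma_y}^{\Gamma}V)=\operatorname{Tor}^{\mathbb Z\Gamma_y}_{\nu-i}(\operatorname{St}(S),V).$$
By (W2) and Theorem C, this vanishes for $i<\kappa$.

Fix an ideal $\mathcal I\subset\mathcal B$. Cohomology of $\Gamma$ commutes with direct limits. So Zorn's lemma gives an ideal $\mathcal J$ between $\mathcal I$ and $\mathcal B$ that is maximal subject to $H^i(\Gamma;M_{\mathcal J}/M_{\mathcal I})=0$ for all $i<\kappa$. Lemma 6 and the long exact sequence force $\mathcal J=\mathcal B$. Thus
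$$H^i(\Gamma;M_{\mathcal B}/M_{\mathcal I})=0\qquad(i<\kappa).\tag{7}$$
Taking $\mathcal I=\{\varnothing\}$ proves the vanishing statement.

Now let $\Lambda=\mathbb Z$. By (7), the map $H^\kappa(\Gamma;M_{\mathcal I})\to H^\kappa(\Gamma;M_{\mathcal B})$ is injective. It suffices to find one $\mathcal I$ for which its source is nonzero.

If $\nu=\kappa$, take the ideal of finite sets. The source is then $H^\nu(\Gamma;\mathbb Z\Gamma)=\operatorname{St}(S)\ne0$.

Otherwise $g\ge2$, $n\ge1$ and $\nu=\kappa+1$. Choose an essential annulus in $\overline S$ containing all the punctures, with boundary curves $a,a'$. Let $B\le\Gamma$ be generated by a nontrivial power of the multitwist $T_aT_{a'}^{-1}$. This infinite cyclic group fixes a point of $\overline{\mathcal T}$, so $B\in\mathcal B$.

The group $B$ fixes a nonzero element $z\in\operatorname{St}(S)$. For $n=1$, it acts trivially by (H2). For each further puncture, use (2) and tensor with the difference of two distinct arcs lying inside the annulus.

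Let $\mathcal I$ be the ideal generated by $B$. Then $M_{\mathcal I}=\operatorname{Ind}_B^\Gamma\operatorname{Map}(B,\mathbb Z)$, so
$$H^\kappa(\Gamma;M_{\mathcal I})=H_1\bigl(B;\operatorname{St}(S)\otimes\operatorname{Map}(B,\mathbb Z)\bigr).$$
The first homology of an infinite cyclic group is the group of invariants of the coefficient module. Here it contains $z\otimes1\ne0$. ∎

## 6. Proofs of Theorems A and B

We first compare Rips complexes with the spaces $E_R$.

**Lemma 8.** *The space $\mathcal T$ is $k$-connected at infinity if and only if, for every $R$, there is $R'\geq R$ such that all maps $S^i\to E_{R'}$ with $i\le k$ are null-homotopic in $E_R$. For such $R,R'$ and any $r\ge1$, all maps $S^i\to\operatorname{Rips}_r(E_{R'+r})$ with $i\le k$ are null-homotopic in $\operatorname{Rips}_r(E_R)$.*

*Proof.* Let $u$ be a simplicial map from a finite complex to $\operatorname{Rips}_r(\mathcal T)$. Order the vertices and cone successively along geodesics. This gives a continuous map $\hat u$ to $\mathcal T$. Since balls are convex, the image of a simplex lies within distance $r$ of the image of each of its vertices.

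Assume the stated condition, and take a simplicial sphere $u$ in $\operatorname{Rips}_r(E_{R'+r})$. Then $\hat u$ lies in $E_{R'}$, so it bounds a disc in $E_R$. Triangulate this disc, subdividing the given boundary triangulation, so that images of simplices have diameter at most $1$. Its vertices define a disc in $\operatorname{Rips}_r(E_R)$. The boundary of this disc is homotopic to $u$, because the images of a small boundary simplex and of an original simplex containing it together span a Rips simplex.

Conversely, triangulate a sphere in $E_{R'}$ finely, obtaining a sphere in $\operatorname{Rips}_1(E_{R'})$. Let $r'$ correspond to $r=1$. For sufficiently large $R'$, this sphere bounds a simplicial disc in $\operatorname{Rips}_{r'}(E_{R+r'+2})$. Geodesic coning gives a disc in $E_{R+2}$. Its boundary is within distance $2$ of the original sphere, so the geodesic homotopy between them lies in $E_R$. ∎

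**Proof of Theorem A.** By Brock's theorem, it suffices to treat $\mathcal T$.

If $g\le2$, then $\kappa=\xi$, and the positive statement follows from Proposition 5 and Lemma 8. Suppose $g\ge3$. Then every $E_R$ is simply connected, by Proposition 5.

Fix $R$ and $i<\kappa$, and put $\Lambda=H_i(\mathcal T,E_R;\mathbb Z)$. By universal coefficients, some class in $H^i(\mathcal T,E_R;\Lambda)$ induces the identity of $\Lambda$. By Proposition 7, this class vanishes at some radius $R'\geq R$. So the map
$$H_i(\mathcal T,E_{R'})\to H_i(\mathcal T,E_R)$$
is zero. Since $\mathcal T$ is contractible, the inverse systems $\widetilde H_j(E_R)$ are therefore pro-trivial for $j\le\kappa-2$. That is, each term receives the zero map from some later term.

The pro-Hurewicz theorem [MaS, Chapter II, §4] says that a tower of simply connected spaces of CW type whose reduced homology is pro-trivial through degree $k$ has pro-trivial homotopy groups through degree $k$. With Lemma 8, this shows that $\mathcal T$ is $(\kappa-2)$-connected at infinity.

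Now let $g$ be arbitrary, and suppose that $\mathcal T$ were $(\kappa-1)$-connected at infinity. Apply Lemma 8 repeatedly, one skeleton at a time. For each $R$ we obtain $R'$ such that every map of a finite complex of dimension at most $\kappa-1$ into $E_{R'}$ is null-homotopic in $E_R$. So $H_i(\mathcal T,E_R)$ is pro-trivial for $i\le\kappa$. Universal coefficients then give
$$\varinjlim_R H^\kappa(\mathcal T,E_R;\mathbb Z)=0,$$
contrary to Proposition 7. ∎

**Proof of Theorem B.** By Proposition 5, $E_R$ is $(\xi-2)$-connected. Suppose $g\ge3$, so that $\xi-1\le\kappa-2$. The map
$$\pi_{\xi-1}(E_{R'})\to\pi_{\xi-1}(E_R)$$
is surjective by Proposition 5. It is zero for large $R'$, by Theorem A and Lemma 8. Hence $E_R$ is $k_0$-connected in all cases.

For $R>0$, the set $\{d(o,\cdot)\ge R\}$ is a manifold with boundary whose interior is $E_R$. It deformation retracts radially onto the sphere of radius $R$. This proves (1).

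For $k=k_0$ we may now take $R'=R$ in Lemma 8. Brock's quasi-isometry and a quasi-inverse change radii and Rips parameters by at most affine functions. Their composite is a bounded distance from the identity, so it is contiguous to the inclusion after the Rips parameter is increased. This proves (2). ∎
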